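\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\di}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\smin}{\setminus}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\title[Surjectivity of the completion map]{Surjectivity of the completion map for smooth functions.\\
(A corrected criterion with a short proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belitskii and Kerner stated a necessary and sufficient condition for the ring $C^\infty(\cU)$ to surject onto its completion with respect to a filtration by ideals. We show that both directions of that statement fail, already for principal ideals.

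We give a short proof of a corrected criterion. Surjectivity always forces the jets of the ideals to stabilize uniformly on compact sets. For closed ideals this is also sufficient. The same argument gives an exact criterion for finitely generated ideals. In both cases the representative can be chosen real-analytic off the locus of completion and positive off any neighbourhood of it.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
By Borel's lemma the Taylor map $C^\infty(\R^n)\to\R[[x]]$ is onto. Whitney's extension theorem \cite{W34} gives the analogous fact along a closed subset $Z$ of an open set $\cU\subseteq\R^n$: the ring $R=C^\infty(\cU)$ surjects onto its completion for the ideals $I(Z)^{\langle j\rangle}:=\bigcap_{x\in Z}\cm_x^j$.

Now let $I_1\supseteq I_2\supseteq\cdots$ be arbitrary ideals of $R$. Put $I_\infty=\bigcap I_j$, and let $Z=V(I_\infty)$ be its zero set. When is the map $R\to\widehat R:=\varprojlim R/I_j$ onto? This question was taken up by Belitskii, Boix and Kerner in \cite[Appendix]{BBK}, and then by Belitskii and Kerner in \cite{BK}. The main result of \cite{BK} has two halves.

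Theorem 3.1 of \cite{BK} asserts that surjectivity implies, on every relatively compact open subset, the equivalence of filtrations
\begin{equation}\tag{N}
I_\bullet\sim I_\infty+I_\bullet\cap I(Z)^{\langle\bullet\rangle}.
\end{equation}
Theorem 4.1 of \cite{BK} assumes that on a neighbourhood of each point one has, with finitely many $k$,
\begin{equation}\tag{S}
I_\bullet\sim\ca+\sum_k\cb_{k,\bullet},\qquad
\cc_k\cdot\cb_{k,\infty}\subseteq\cb_{k,j}\subseteq\cc_k\cap I(Z_k)^{\langle d_j\rangle},
\end{equation}
where $d_j\to\infty$ and $Z_k=V(\cb_{k,\infty})=V(\cb_{k,j})$. (We give the hypothesis in the form used in Step 1 of the proof there.) It asserts that every element of $\widehat R$ then has a representative that is analytic off $Z$ and positive off a given neighbourhood of $Z$.

{\em Neither assertion is true as stated}, so neither can be proved at its printed strength. In $C^\infty(\R^2)$ the filtration $I_j=(x^jy)$ has a surjective completion map and violates (N). The filtration
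\[
I_j=\Big(e^{-1/y^2}\prod_{i=1}^j\big((x-\tfrac1i)^2+y^2\big)\Big)
\]
satisfies both (N) and (S), and its completion map is not surjective. See \S\ref{Sec.Counter} for the verifications.

We replace (N) and (S) by one condition, {\em stability of jets}: for each $r$ the chain $I_\bullet+\cm_x^r$ stabilizes, uniformly for $x$ in compact sets. The results are as follows.
\begin{itemize}
\item For arbitrary ideals, surjectivity implies stability of jets (Theorem \ref{Thm.Nec}).
\item For closed ideals, stability of jets implies surjectivity, with analytic and positive representatives. Condition (S) implies stability of jets, so \cite[Theorem 4.1]{BK} holds in full for closed ideals. For arbitrary ideals it holds modulo the closures $\overline{I_j}$ (Corollary \ref{Cor.BK}).
\item More generally, we get a necessary and sufficient condition for a class of ideals that contains all closed and all finitely generated ones (Theorem \ref{Thm.Main}). In this class (N) becomes necessary once $I_\infty+\bigcap_x\cm_x^r$ is replaced by $\bigcap_x(I_\infty+\cm_x^r)$.
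\end{itemize}

Necessity is a few lines of linear algebra. Sufficiency is one covering estimate followed by a geometric series. We do not need the loci of prescribed order, the filtered theorem on zero sets, the reduction to special filtrations on a ball, or H\"ormander's cutoff functions, all of which enter the arguments of \cite{BK}. Beyond calculus and basic facts on Fr\'echet spaces, the proofs quote only Whitney's analytic approximation. As in \cite{BK}, it serves only to make an existing representative analytic.

\subsection{The structure of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item fixes the terminology and proves two approximation lemmas.
\item proves the necessary condition.
\item proves the criterion and deduces the valid forms of the statements of \cite{BK}.
\item has examples, the passage to quotient rings and germs, and the counterexamples.
\end{enumerate}

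\subsection{Acknowledgement of sources}
Lemma \ref{Lem.Jets} is a version of Whitney's spectral theorem, \cite{W48}, \cite[Chapter II]{Mal}. We allow a loss of derivatives, and this permits a direct proof. It uses Vitali's selection of balls and a partition of unity ordered by size, a device of Harvey and Polking \cite{HP}. The summation in \S\ref{Sec.Suff} is the classical Mittag-Leffler procedure, see \cite{Pal} and \cite[\S3.2]{Wen}. It is applied to vanishing ideals in \cite{FJW}. From \cite{BK} we take the idea of forcing a derivative of the representative to be unbounded, the use of analytic approximation, and the elementary operations of \S\ref{Sec.Operations}.

\section{Preparations}
\subsection{Notations and conventions}
Throughout, $R=C^\infty(\cU)$ with $\cU\subseteq\R^n$ open.
\begin{enumerate}[\bf i.]
\item For $g\in R^m$ and a compact $K\subset\cU$, let $\|g\|_{K,r}$ be the maximum of $|\di^\alpha g(x)|$ over $x\in K$ and $|\alpha|\le r$. These seminorms make $R^m$ a Fr\'echet space. The words ``closed'' and ``closure'' refer to this topology.

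The maximal ideal of a point $x$ is $\cm_x$. Its power $\cm_x^r$ consists of the functions whose derivatives of order $<r$ vanish at $x$. Thus $R/\cm_x^r$ is the finite-dimensional space of jets.

\item Let $L_1\supseteq L_2\supseteq\cdots$ be submodules of $R^m$. An element of $\varprojlim R^m/L_j$ is given by a {\em Cauchy sequence}, that is, by $f_j\in R^m$ with $f_{j+1}-f_j\in L_j$. A {\em representative} of it is an $f\in R^m$ with $f-f_j\in L_j$ for all $j$. We call the chain $L_\bullet$ {\em surjective} if every Cauchy sequence has a representative.

Two chains are {\em equivalent} if every member of each contains a member of the other. They then have the same completion.

\item The chain $L_\bullet$ has {\em stable jets} if for every compact $K\subset\cU$ and every $r$ there is $d$ such that
\[
L_d\subseteq L_l+\cm_x^rR^m\qquad\text{for all $l$ and all }x\in K.
\]

\item An ideal $I$ is {\em tame} if it is the image of a closed submodule $M\subseteq R^m$ under an $R$-linear map $R^m\to R$. We call $\pi:M\twoheadrightarrow I$ a {\em presentation}. Preimages under $\pi$ are taken in $M$.

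Closed ideals are tame ($M=I$), and so are finitely generated ideals ($M=R^m$). Finite sums of tame ideals are tame.
\end{enumerate}

\subsection{From jets to approximation}
\begin{Lemma}\label{Lem.Jets}
Let $L\subseteq R^m$ be a submodule, $K\subset\cU$ a compact set, and $s=(n+1)(r+1)$. If $g\in L+\cm_x^sR^m$ for every $x\in K$, then $\inf_{h\in L}\|g-h\|_{K,r}=0$.
\end{Lemma}
\begin{proof}
Fix $\ep>0$. Below, $C$ denotes constants that depend only on $n,r,K$. For $x\in K$ choose $e_x\in\cm_x^sR^m$ with $g-e_x\in L$. By Taylor's formula there is $0<\rho_x\le1$ such that $B(x,4\rho_x)\subset\cU$ and
\begin{equation}\label{Eq.Taylor}
|\di^\beta e_x|\le\ep\rho_x^{s-1-|\beta|}\quad\text{on }B(x,4\rho_x),\quad\text{for }|\beta|\le r.
\end{equation}
Cover $K$ by finitely many of the open balls $B(x,\rho_x)$. Go through them in order of decreasing radius, keeping a ball when it misses all those already kept. This gives disjoint balls $B(x_i,\rho_i)$, with $\rho_1\ge\rho_2\ge\cdots$, such that the $B(x_i,3\rho_i)$ cover $K$. Comparing volumes,
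\begin{equation}\label{Eq.Volume}
\sum_i\rho_i^n\le C,\qquad\text{and hence}\qquad i\le C\rho_i^{-n}.
\end{equation}

Fix a smooth $\psi:\R^n\to[0,1]$, supported in $B(0,4)$ and equal to $1$ on $B(0,3)$. Put
\[
\psi_i(y)=\psi\Big(\frac{y-x_i}{\rho_i}\Big),\qquad \phi_i=\psi_i\prod_{k<i}(1-\psi_k).
\]
Then $\sum\phi_i=1-\prod(1-\psi_i)=1$ near $K$. The function $\phi_i$ is a product of $i$ factors with values in $[0,1]$, each of scale at least $\rho_i$. So for $|\alpha|\le r$ the derivative $\di^\alpha\phi_i$ is a sum of $i^{|\alpha|}$ terms, each bounded by $C\rho_i^{-|\alpha|}$. By \eqref{Eq.Volume} we get $|\di^\alpha\phi_i|\le C\rho_i^{-nr-|\alpha|}$. Now \eqref{Eq.Taylor} and the Leibniz rule give
\[
\|\phi_ie_{x_i}\|_{K,r}\le C\ep\rho_i^{s-1-nr-r}=C\ep\rho_i^n.
\]
The finite sum $h=\sum\phi_i(g-e_{x_i})$ lies in $L$, and $g-h=\sum\phi_ie_{x_i}$ near $K$. Therefore $\|g-h\|_{K,r}\le C\ep$, by \eqref{Eq.Volume}.
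\end{proof}

\subsection{Analytic approximation}
We use the following theorem of Whitney, \cite[Lemma 6]{W34}.

{\em Let an open set $\Omega\subseteq\R^n$ be the union of bounded open sets $\Omega_i$, with $\Omega_1=\varnothing$ and $\overline{\Omega_i}\subset\Omega_{i+1}$. For any $g\in C^\infty(\Omega)$ and $\ep_1\ge\ep_2\ge\cdots>0$ there is $e\in C^\infty(\Omega)$ such that $g+e$ is real-analytic and $|\di^\alpha e|<\ep_i$ on $\Omega\smin\Omega_i$ whenever $|\alpha|\le i$.}

\begin{Lemma}\label{Lem.Analytic}
Let $Z\subseteq\cU$ be closed, with a neighbourhood $\cU(Z)$. Let $\tau_1,\tau_2,\ldots\in R$ have no zeros outside $Z$. For every $g\in R$ there is $f\in g+\bigcap_j(\tau_j)$ that is real-analytic on $\cU\smin Z$ and positive on $\cU\smin\cU(Z)$.
\end{Lemma}
\begin{proof}
Take $\chi\in R$ equal to $0$ near $Z$ and to $1$ off $\cU(Z)$. Every $\tau_j$ divides $\chi$. Replacing $g$ by $g+\chi(1-g)$, we may assume that $g=1$ off $\cU(Z)$.

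Apply Whitney's theorem on $\Omega=\cU\smin Z$. Choose $\ep_i\le1$ so small that its bounds imply $|\di^\alpha(e/\tau_j)|<1/i$ on the compact set $\overline{\Omega_{i+1}}\smin\Omega_i$, for all $|\alpha|,j\le i$. Then every derivative of $e/\tau_j$ tends to zero at the points of $Z$. By the mean value theorem, $e/\tau_j$ extends by zero to a smooth function on $\cU$. Hence $e$, extended by zero, lies in every $(\tau_j)$. Since $|e|<1$, we can take $f=g+e$.
\end{proof}

\section{The necessary condition for the surjectivity}
\begin{Theorem}\label{Thm.Nec}
Every surjective chain of submodules $L_\bullet\subseteq R^m$ has stable jets.
\end{Theorem}
\begin{proof}
Suppose stability fails for some $K$ and $r$. After passing to a subsequence of $L_\bullet$, we have points $x_j\in K$ and elements $g_j\in L_j\smin(L_{j+1}+\cm_{x_j}^rR^m)$. Choose a linear functional $\lambda_j$ that vanishes on $L_{j+1}+\cm_{x_j}^rR^m$ but not at $g_j$. It is a combination of derivatives of order $<r$ at $x_j$, so we can scale it to satisfy $|\lambda_j(\cdot)|\le\|\cdot\|_{K,r}$.

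Put $f_1=0$ and $f_{j+1}=f_j+c_jg_j$, with $c_j\in\R$ chosen so that $\lambda_j(f_{j+1})=j$. A representative $f$ of this Cauchy sequence would satisfy $\|f\|_{K,r}\ge\lambda_j(f)=\lambda_j(f_{j+1})=j$ for all $j$. This is impossible.
\end{proof}

\section{The sufficient condition for the surjectivity}\label{Sec.Suff}
Let $I_\bullet$ be a filtration of $R$, and $Z=V(I_\infty)$.

\begin{Theorem}\label{Thm.Main}
Suppose the ideals $I_j$ are tame, and fix presentations $\pi_j:M_j\twoheadrightarrow I_j$. The map $R\to\widehat R$ is surjective if and only if for every $N$ the chain $\{\pi_N^{-1}(I_j)\}_{j\ge N}$ has stable jets. In this case:
\begin{enumerate}[\rm(a)]
\item For any neighbourhood $\cU(Z)$ of $Z$, every element of $\widehat R$ has a representative that is real-analytic on $\cU\smin Z$ and positive on $\cU\smin\cU(Z)$.
\item For every compact $K\subset\cU$ and every $r$ there is $d$ with $I_d\subseteq\bigcap_{x\in K}(I_\infty+\cm_x^r)$.
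\end{enumerate}
\end{Theorem}
\begin{proof}
Suppose $I_\bullet$ is surjective, and let $(a_j)_{j\ge N}$ be a Cauchy sequence for $\pi_N^{-1}(I_\bullet)$. Subtracting $a_N$, we may assume that all $a_j$ lie in $M_N$. The sequence $\pi_N(a_j)$ has a representative, which lies in $I_N$, and any preimage of it represents $(a_j)$. So $\pi_N^{-1}(I_\bullet)$ has stable jets by Theorem \ref{Thm.Nec}.

Conversely, suppose all these chains have stable jets. Give $I_N=M_N/\ker\pi_N$ the quotient Fr\'echet topology. Let $|g|_N$ be the distance from $g$ to $0$ in a complete translation-invariant metric for it. The inclusions $I_N\to R$ are continuous. By the closed graph theorem so are the inclusions $I_j\to I_N$, $j\ge N$. (For closed ideals presented by the identity, all these topologies are just that of $R$.)

\smallskip
{\bf Step 1.} (Small corrections.) Put
\[
W_j=\{w\in I_j\ :\ |w|_N<2^{-j}\text{ for all }N\le j\}.
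\]
This is a neighbourhood of $0$ in $I_j$. So there are $K,r,\ep$ such that $\pi_j(a)\in W_j$ whenever $a\in M_j$ and $\|a\|_{K,r}<\ep$. By stability of jets and Lemma \ref{Lem.Jets} there is $d_j\ge j$ such that, for all $l\ge j$, every element of $\pi_j^{-1}(I_{d_j})$ is at $\|\cdot\|_{K,r}$-distance zero from $\pi_j^{-1}(I_l)$. Applying $\pi_j$ gives $I_{d_j}\subseteq W_j+I_l$. We can take the $d_j$ increasing, and then
\begin{equation}\label{Eq.ML}
I_{d_j}\subseteq W_j+I_{d_{j+1}}.
\end{equation}

\smallskip
{\bf Step 2.} (Summation.) Let $(f_j)$ be a Cauchy sequence. Start with any index $p$ and any $F_p\in f_{d_p}+I_{d_p}$. Given $F_j\in f_{d_j}+I_{d_j}$, apply \eqref{Eq.ML} to $f_{d_{j+1}}-F_j$. This gives $w_j\in W_j$ with
\[
F_{j+1}:=F_j+w_j\in f_{d_{j+1}}+I_{d_{j+1}}.
\]
For each $N\ge p$ the series $\sum_{j\ge N}w_j$ converges in $I_N$. Hence $f:=F_p+\sum_{j\ge p}w_j$ lies in $F_N+I_N=f_N+I_N$. Thus $f$ is a representative, and the surjectivity is proved.

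\smallskip
{\bf Step 3.} (Part (a).) Fix $j$. Choose countably many $g_i\in I_j$ with no common zero outside $V(I_j)\subseteq Z$, and constants $c_i>0$ with $|c_ig_i^2|_j<2^{-i}$. Then $\tau_j=\sum c_ig_i^2$ lies in $I_j$ and has no zeros outside $Z$. Apply Lemma \ref{Lem.Analytic} to any representative.

\smallskip
{\bf Step 4.} (Part (b).) Take $p$ so large that $|w|_1\le2^{1-p}$ implies $\|w\|_{K,r}\le1$. Run Step 2 for the zero sequence, with an arbitrary $F_p\in I_{d_p}$. It gives $f\in I_\infty$ with $\|f-F_p\|_{K,r}\le1$. So for $x\in K$ the image of $I_{d_p}$ in the finite-dimensional space $R/(I_\infty+\cm_x^r)$ is a bounded linear subspace. It is therefore zero.
\end{proof}

\begin{Corollary}\label{Cor.Criteria}
\begin{enumerate}[\rm 1.]
\item A filtration by closed ideals is surjective if and only if it has stable jets, and if and only if it satisfies {\rm(b)}.
\item A filtration by finitely generated ideals is surjective if and only if, for all $N$ and $r$, the chain $I_\bullet+\cm_x^rI_N$ stabilizes uniformly for $x$ in compact sets.
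\end{enumerate}
\end{Corollary}
\begin{proof}
In part 1 take $\pi_N=\mathrm{id}$, and note that (b) implies stability of jets. In part 2 take $M_N=R^m$. Then $\pi_N^{-1}(I_j)+\cm_x^rR^m=\pi_N^{-1}(I_j+\cm_x^rI_N)$.
\end{proof}

\begin{Corollary}\label{Cor.BK}
Let $I_\bullet$ be a filtration by arbitrary ideals that satisfies {\rm(S)} or, more generally, has stable jets. For every Cauchy sequence $(f_j)$ and every neighbourhood $\cU(Z)$ there is $f\in R$, real-analytic on $\cU\smin Z$ and positive on $\cU\smin\cU(Z)$, such that
\[
f-f_j\in\overline{I_j}\qquad\text{for all }j.
\]
In particular, if the $I_j$ are closed, then all the conclusions of \cite[Theorem 4.1]{BK} hold.
\end{Corollary}
\begin{proof}
Stability of jets is a local property, by compactness. It is preserved by equivalence and by finite sums. In (S), as soon as $d_j\ge r$, the ideal $\cb_{k,j}+\cm_x^r$ equals $\cm_x^r$ for $x\in Z_k$. For $x\notin Z_k$ it equals $\cc_k+\cm_x^r$, because $\cb_{k,\infty}$ contains a unit modulo $\cm_x^r$. So (S) implies stability of jets.

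The ideal $I_j+\cm_x^r$ is closed, being the preimage of a subspace of $R/\cm_x^r$. Hence it equals $\overline{I_j}+\cm_x^r$, and $\overline{I_\bullet}$ has stable jets too. Apply Theorem \ref{Thm.Main} to $\overline{I_\bullet}$, noting that $V(\bigcap\overline{I_j})\subseteq Z$.
\end{proof}

\section{Examples and counterexamples}
\subsection{Examples}\label{Sec.Examples}
\begin{enumerate}[\bf i.]
\item The ideals $I(Z)^{\langle j\rangle}$ are closed and satisfy (S). This gives Borel's lemma along any closed set.

\item Let $I_j=\cc\cdot\cb^j$, with $\cb$ and $\cc$ finitely generated. For $j\ge N+r$ we have $I_j+\cm_x^rI_N=(\cb^{j-N}+\cm_x^r)I_N$. The first factor is $\cm_x^r$ if $x\in V(\cb)$, and $R$ otherwise. So $I_\bullet$ is surjective, by Corollary \ref{Cor.Criteria}. This covers Borel's lemma with parameters, the powers of a flat function, and the filtration $(x_1,x_2)^2\cdot(x_1,\dots,x_n)^\bullet$, all considered in \cite[\S5.1]{BK}.

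\item An ideal generated by finitely many real-analytic functions is closed, \cite[Chapter VI]{Mal}. For filtrations by such ideals, surjectivity is thus equivalent to stability of jets.
\end{enumerate}

\subsection{Sums, quotients and gluing}\label{Sec.Operations}
The sum of two surjective filtrations is surjective: split each difference $f_{j+1}-f_j$ in two, and add the representatives. In particular, if $I_\bullet$ is surjective then so is $J+I_\bullet$, for an arbitrary ideal $J$.

A filtration of $R/J$ and its preimage in $R$ have the same completion. So Theorem \ref{Thm.Nec} holds for filtrations of $R/J$, and the image in $R/J$ of a surjective filtration is surjective. This includes the rings of germs at a point or along a closed set.

If every $I_j$ contains the locally finite sums of its elements, then surjectivity can be checked locally. Indeed, take local representatives $F_\nu$ of $(f_j)$ and a subordinate locally finite partition of unity $u_\nu$ with compact supports. Then $\sum u_\nu F_\nu-f_j=\sum u_\nu(F_\nu-f_j)\in I_j$. For such filtrations (S) gives surjectivity with $\ca$ arbitrary, provided each $\cb_{k,\bullet}$ consists of closed ideals or is as in \S\ref{Sec.Examples}.ii.

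\subsection{Counterexamples}\label{Sec.Counter}
Put $\theta(t)=e^{-1/t^2}$, with $\theta(0)=0$.

\begin{Example}[(N) is not necessary]
The filtration $I_j=(x^jy)\subset C^\infty(\R^2)$ is surjective, by \S\ref{Sec.Examples}.ii. The set $Z$ contains the line $y=0$, and the elements of $I_\infty$ are flat at the origin. So for $f\in I_\infty+I(Z)^{\langle2\rangle}$ the function $\di_yf(x,0)$ is flat at $x=0$. For $f=x^jy$ this function is $x^j$. Hence no $I_j$ lies in $I_\infty+I(Z)^{\langle2\rangle}$, on any neighbourhood of the origin.

The last step of the proof of \cite[Theorem 3.1]{BK} identifies $\bigcap_{x\in Z}(I_\infty+\cm_x^r)$ with $I_\infty+\bigcap_{x\in Z}\cm_x^r$. Here the two ideals differ.
\end{Example}

\begin{Example}[(N) and (S) are not sufficient]
In $C^\infty(\R^2)$ put
\[
q_j=\prod_{i=1}^j\big((x-\tfrac1i)^2+y^2\big),\qquad I_j=(\theta(y)q_j).
\]
Since $q_j\ge y^{2j}$, the function $\theta(y)/q_j$ is smooth, and so $\theta(y)^2\in I_\infty$. Thus $Z=V(I_j)=\{y=0\}$, and all elements of $I_j$ are flat on $Z$. Therefore (N) holds. So does (S), with $\ca=0$, $\cc_1=R$ and $\cb_{1,j}=I_j$.

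As $q_{N-1}(\frac1N,0)\ne0$, we can choose reals $c_1,c_2,\ldots$ successively so that the sums $P_N=\sum_{1\le j<N}c_jq_j$ satisfy $P_N(\frac1N,0)=N$ for $N\ge2$. A representative of the Cauchy sequence $\theta(y)P_N$ lies in $I_1$, so it equals $\theta(y)F$ with $F$ smooth. Cancelling $\theta(y)$, which is not a zero divisor, we get $F-P_N\in(q_N)$. Then $F(\frac1N,0)=N$ for all $N\ge2$, contradicting continuity at the origin.

So the closures in Corollary \ref{Cor.BK} cannot be dropped. Step 4 of the proof of \cite[Theorem 4.1]{BK} needs a convergent series of elements of $I_N$ to have its sum in $I_N$, whereas the sum need only lie in $\overline{I_N}$.
\end{Example}

The last two examples show that, without tameness, surjectivity implies neither (a) nor (b).

\begin{Example}
Let every $I_j$ be the ideal of functions on $\R$ that vanish near $0$. This filtration is surjective and satisfies (S), and $Z=\{0\}$. Take a smooth function that vanishes on a sequence of intervals tending to $0^+$, but on no interval $(0,\ep)$. No function with the same germ at $0$ is analytic on $\R\smin\{0\}$.
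\end{Example}

\begin{Example}
Let $\cm\subset C^\infty(\R^2)$ be the ideal of the origin. Let $L$ be generated by $y$ and the functions $u_t=\theta(x)\sin(t/x)$, $t>0$. On the line $y=0$ every element of $\cm L$ is $o(\theta(x))$ as $x\to0$, while no non-trivial linear combination of the $u_t$ is. So $L/\cm L$ has the dimension of the continuum, as does $\R^\N$.

The derivative $\di_y$ at the origin is a non-zero functional on $L/\cm L$. Using Hamel bases, identify $L/\cm L$ with $\R^\N$ so that this functional equals $1$ on each unit vector. Let $I_j\subset L$ be the preimage of the sequences whose first $j$ entries vanish. It is an ideal, since $R$ acts on $L/\cm L$ by scalars. The filtration $I_\bullet$ is surjective, since $\R^\N=\varprojlim\R^j$. But $I_\infty=\cm L\subseteq\cm^2$, and no $I_j$ lies in $\cm^2=I_\infty+\cm^2$.
\end{Example}

\begin{thebibliography}{BBK}
\bibitem[BBK]{BBK} G.~Belitskii, A.~F.~Boix, D.~Kerner, {\em Approximation results of Artin--Tougeron-type for general filtrations and for $C^r$-equations}, arXiv:1907.09736.
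\bibitem[BK]{BK} G.~Belitskii, D.~Kerner, {\em Surjectivity of the completion map for rings of $C^\infty$-functions. (Whitney extension theorem for general filtrations)}, arXiv:1907.10053.
\bibitem[FJW]{FJW} L.~Frerick, E.~Jord\'a, J.~Wengenroth, {\em Extension operators for smooth functions on compact subsets of the reals}, arXiv:1611.06808.
\bibitem[HP]{HP} R.~Harvey, J.~Polking, {\em Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970), 39--56.
\bibitem[Mal]{Mal} B.~Malgrange, {\em Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem[Pal]{Pal} V.~P.~Palamodov, {\em The projective limit functor in the category of linear topological spaces}, Math. USSR-Sb. 4 (1968), 529--559.
\bibitem[Wen]{Wen} J.~Wengenroth, {\em Derived functors in functional analysis}, Lecture Notes in Math. 1810, Springer, 2003.
\bibitem[W34]{W34} H.~Whitney, {\em Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
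\bibitem[W48]{W48} H.~Whitney, {\em On ideals of differentiable functions}, Amer. J. Math. 70 (1948), 635--658.
\end{thebibliography}

\end{document}
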